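\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\Par}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\lsp}[1]{{}^{#1}\!}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\ad}{ad}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mr}{Main Result}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Spines for $\Q$-rank 1 groups]{A short proof of the existence of spines for $\Q$-rank 1 groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an arithmetic subgroup of a semisimple group of $\Q$-rank 1, with symmetric space $D$ and with $k$ cusps. Yasaki proved that $D$ has a $(k-1)$-parameter family of $\Gamma$-equivariant deformation retractions onto cocompact sets of dimension $\vcd(\Gamma)$. We give a short proof. Each cusp is represented by a lattice vector in an exterior power of the adjoint representation. The spectral theorem then shows that, along a geodesic running to one cusp, the relative height of every other cusp strictly decreases. The retraction, its cocompactness, its dimension and the number of parameters all follow from this monotonicity and the covering of $D$ by Siegel sets.
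\end{abstract}
\maketitle

\section{Introduction}
Fix a connected semisimple algebraic group $\mathbf G$ over $\Q$ and an arithmetic subgroup $\Gamma\subset\mathbf G(\Q)$. Put $G=\mathbf G(\R)$, and let $D=G/K$ be the symmetric space. Because $D$ is contractible and $\Gamma$ acts properly, the action can be used to compute the cohomology of $\Gamma$. Any equivariant deformation retract of $D$ serves equally well, and one wants it to be small. Its dimension is at least the virtual cohomological dimension $\vcd(\Gamma)$, which equals $\dim D-\operatorname{rank}_\Q\mathbf G$ by a theorem of Borel and Serre \cite[\S11.4]{BS}. A retract that attains this bound is a \emph{spine}.

Ash \cite{A1,A2} constructed spines for linear symmetric spaces. Mendoza \cite{Men} did so for Bianchi groups, using Siegel's distance to a cusp \cite{Sie}, and MacPherson and McConnell \cite{MM} treated $\Sp_4$. Yasaki \cite{Y}, building on Saper's tilings \cite{Sa}, settled the case of $\Q$-rank 1. The purpose of this paper is to give a simpler proof of his theorem. Write $\Par$ for the set of proper parabolic $\Q$-subgroups and $k$ for the number of $\Gamma$-conjugacy classes in $\Par$.

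\begin{mr}[Yasaki]
Suppose that $\mathbf G$ has $\Q$-rank $1$. Then $D$ admits a $\Gamma$-equivariant strong deformation retraction onto a closed set $D_0$ for which the following hold.
\begin{enumerate}
\item $D_0$ is the union of a locally finite family of semi-analytic sets.
\item $\Gamma\backslash D_0$ has dimension $\vcd(\Gamma)$.
\item $D_0$ is the disjoint union of sets $D'(\I)$, indexed by certain finite sets $\I\subset\Par$ with $|\I|\geq2$.
\item Each $\gamma\in\Gamma$ carries $D'(\I)$ onto $D'(\lsp{\gamma}\I)$.
\item $\Gamma\backslash D_0$ is compact.
\end{enumerate}
These retractions form a family parametrized by $\R_{>0}^k/\R_{>0}\cong\R^{k-1}$, and distinct parameters give distinct sets $D_0$.
\end{mr}

The spines and the method of retracting are those of \cite{Y}. Each $P\in\Par$ has a height function $f_P$, and $D_0$ is the set where the greatest height is attained at least twice. A point at which $f_P$ alone is greatest is moved away from $P$ by the geodesic action until it reaches $D_0$. In \cite{Y} the dimension of $D_0$ is obtained from a study of the gradients of the $f_P$, and cocompactness from the Borel--Serre compactification. For lattices in groups of \emph{real} rank 1, a short argument is outlined by Aramayona, Degrijse, Mart\'inez-P\'erez and Souto \cite[Proposition 2.6]{ADMS}: remove disjoint horoballs supplied by the Margulis lemma, and retract onto the cut locus of the boundary. A remark there extends the cut locus method to other non-compact quotients, but gives no decomposition indexed by parabolic subgroups.

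Our proof is organized around a single fact: \emph{for $Q\ne P$, the ratio $f_Q/f_P$ decreases strictly to $0$ along each geodesic running to $P$.} It follows that such a geodesic enters the region where $f_P$ is greatest exactly once. The time $h_P$ elapsed since that moment is then a continuous function on all of $D$. Flowing back for time $h_P$ is the retraction. The zero set of $h_P$ is a cross-section of the flow, which gives the dimension. The boundedness of $h_P$ on compact sets gives cocompactness. Finally, $h_P$ can be recovered from $D_0$, which shows that the parameters are independent. We need no compactification, gradient computation, Bruhat decomposition or theory of cut loci, and we need not know that deep horoballs are disjoint. From reduction theory we use only that $k$ is finite and that translates of a Siegel set cover $D$.

The ingredients have precedents. Measuring a cusp by the top exterior power of its unipotent radical is a standard device, used for instance by Dani and Margulis \cite{DM}. Flowing until a second shortest vector appears is the first step of the well-rounded retraction \cite{A2}. Formula \eqref{eq:expansion} below is an elementary form of the weight expansion in \cite[Proposition 4.2]{Y}. There the expansion serves a finer result, the contractibility of the sets $\{f_P=f_Q\}$, which is not part of the Main Result and is not reproved here. What we add is the deduction of the whole Main Result from the monotonicity.

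Section~\ref{sec:background} lists the standard facts that we use, and Section~\ref{sec:definitions} defines $f_P$ and $D_0$. Section~\ref{sec:properties} proves two lemmas about the $f_P$, from which Section~\ref{sec:spine} derives the Main Result. Section~\ref{sec:example} illustrates the argument for $\SL_2(\Z)$.

\section{Notation and background}\label{sec:background}
From now on $\mathbf G$ has $\Q$-rank 1, and $n=\dim D$. We identify parabolic subgroups with their groups of real points and write $\lsp{g}P=gPg^{-1}$. The Lie algebra of $G$ is $\g$, and that of the unipotent radical of $P$ is $\n_P$.

\subsection{Parabolic $\Q$-subgroups}
Fix $P_0\in\Par$ and a maximal $\Q$-split torus in $P_0$. Let $H$ be the element of the Lie algebra of this torus on which the simple root takes the value 1, and put $a_t=\exp(tH)$. Choose $K$ so that its Cartan involution $\theta$ satisfies $\theta H=-H$, and let $x_0\in D$ be the point fixed by $K$. We use the following structure theory; see \cite[\S11]{Bo} and \cite[\S1]{BS}.
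\begin{enumerate}
\item[(a)] $\Par$ consists of the $\mathbf G(\Q)$-conjugates of $P_0$ and has more than one element. Each $P\in\Par$ is the normalizer in $G$ both of itself and of $\n_P$.
\item[(b)] $P_0$ is transitive on $D$, and $K\cap P_0$ centralizes $H$.
\item[(c)] If $B$ is the Killing form, then $-B(X,\theta Y)$ is a $K$-invariant inner product on $\g$ for which $\ad H$ is symmetric. The sum of the eigenspaces of $\ad H$ with positive eigenvalue is $\n_{P_0}$.
\end{enumerate}

\subsection{The geodesic action}
Let $P\in\Par$ and $z\in D$. Call $g\in G$ \emph{adapted} to $(P,z)$ if $\lsp{g}P_0=P$ and $gx_0=z$. By (a) and (b), such a $g$ exists and is unique up to right multiplication by $K\cap P_0$. Hence
\[
\phi^P_t(z)=ga_tx_0
\]
does not depend on the choice of $g$. Since $ga_t$ is adapted to $(P,\phi^P_t(z))$, this defines a flow on $D$. It is the geodesic action of \cite[\S3]{BS}. It is analytic, because $g\mapsto gx_0$ is an analytic submersion from the coset $\{g:\lsp{g}P_0=P\}$ onto $D$. The definition gives
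\begin{equation}\label{eq:flowinv}
\gamma\,\phi^P_t(z)=\phi^{\lsp{\gamma}P}_t(\gamma z)\qquad(\gamma\in\Gamma).
\end{equation}

\subsection{Siegel sets}
\begin{thm}[{\cite[13.1 and 15.6]{Bo}}]\label{thm:borel}
The number $k$ is finite. There are a finite set $F\subset\mathbf G(\Q)$, a compact set $\omega\subset P_0$ and a real number $t_0$ such that
\[
G=\Gamma F\omega\,\{a_t:t\geq t_0\}\,K.
\]
\end{thm}
Let $\Par_1$ be the finite set $\{\lsp{g}P_0:g\in F\}$, and let $\Omega$ be the compact set $F\omega a_{t_0}x_0$. The theorem shows that
\begin{equation}\label{eq:cover}
D=\Gamma\cdot\{\phi^P_t(y): P\in\Par_1,\ y\in\Omega,\ t\geq0\}.
\end{equation}

\section{Main definitions}\label{sec:definitions}
Let $d=\dim\n_{P_0}$, and give $V=\bigwedge^d\g$ the action of $G$ and the inner product induced from $\g$. Since $\Gamma$ is arithmetic, it preserves a lattice $L\subset\bigwedge^d\g_\Q$ of $V$. For $P\in\Par$ the line $\bigwedge^d\n_P$ is rational. Let $v_P$ be a generator of its intersection with $L$. Then $\gamma v_P=\pm v_{\lsp{\gamma}P}$ for $\gamma\in\Gamma$. By (a), the vectors $v_P$ and $v_Q$ are not proportional when $P\neq Q$. Let $\delta>0$ be the trace of $\ad H$ on $\n_{P_0}$.

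\begin{defn}
A \emph{parameter} is a function $c:\Par\to\R_{>0}$ that is constant on $\Gamma$-conjugacy classes, that is, a point of $\R_{>0}^k$. Its \emph{exhaustion functions} are
\[
f_P(gx_0)=c_P\,\|g^{-1}v_P\|^{-1/\delta}\qquad(P\in\Par,\ g\in G).
\]
\end{defn}
The norm is $K$-invariant, so each $f_P$ is a well-defined positive analytic function on $D$. Moreover,
\begin{equation}\label{eq:finv}
f_{\lsp{\gamma}P}(\gamma z)=f_P(z)\qquad(\gamma\in\Gamma).
\end{equation}

\begin{defn}[\cite{Y}]
For $z\in D$, let $M(z)$ be the set of $P\in\Par$ such that $f_P(z)\geq f_Q(z)$ for all $Q\in\Par$. For $P\in\Par$ and $\I\subset\Par$, put
\begin{gather*}
D(P)=\{z:P\in M(z)\},\qquad D'(\I)=\{z:M(z)=\I\},\\
D_0=\{z:|M(z)|\geq2\}.
\end{gather*}
\end{defn}
Thus $D_0$ is the disjoint union of the non-empty $D'(\I)$ with $|\I|\geq2$, and \eqref{eq:finv} gives $\gamma D'(\I)=D'(\lsp{\gamma}\I)$.

\section{Properties of exhaustion functions}\label{sec:properties}
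\begin{lem}\label{lem:finite}
Let $C\subset D$ be compact and let $\epsilon>0$. Only finitely many $P\in\Par$ satisfy $f_P\geq\epsilon$ at some point of $C$.
\end{lem}
\begin{proof}
The elements $g$ with $gx_0\in C$ form a compact set, so their operator norms on $V$ have a bound $R$. If $f_P(gx_0)\geq\epsilon$ for such a $g$, then
\[
\|v_P\|\leq R\,\|g^{-1}v_P\|\leq R\,(\epsilon^{-1}\max c)^\delta .
\]
The $v_P$ are distinct points of $L$, and a ball contains only finitely many of these.
\end{proof}

Apply this with $\epsilon$ equal to the minimum on $C$ of one member of a non-empty subfamily of $\{f_P\}$. We see that the supremum of the subfamily is locally a maximum of finitely many of its members, so it is attained and is continuous. In particular, the functions
\[
f=\max_{Q\in\Par}f_Q\qquad\text{and}\qquad m_P=\max_{Q\neq P}\,f_Q/f_P
\]
are continuous. For the same reason, the sets $D(P)=\{m_P\leq1\}$ form a locally finite closed cover of $D$. Note also that $D(P)\cap D_0=\{m_P=1\}$.

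\begin{lem}\label{lem:monotone}
Let $P\in\Par$ and $z\in D$. Then $f_P(\phi^P_tz)=e^tf_P(z)$. For $Q\neq P$, the function $t\mapsto(f_Q/f_P)(\phi^P_tz)$ is strictly decreasing on $\R$ and tends to $0$ as $t\to+\infty$.
\end{lem}
\begin{proof}
By (c), $H$ acts on $V$ as a symmetric operator. Its eigenvalues are the sums of $d$ eigenvalues of $\ad H$, counted with multiplicity. Exactly $d$ eigenvalues of $\ad H$ are positive. So the largest eigenvalue on $V$ is $\delta$, and its eigenspace is the line $\bigwedge^d\n_{P_0}$. If $g$ is adapted to $(P,z)$, this line is spanned by $g^{-1}v_P$.

For any $Q\in\Par$, write $g^{-1}v_Q=\sum_{\lambda\leq\delta}w_\lambda$ with $Hw_\lambda=\lambda w_\lambda$. The $w_\lambda$ are orthogonal, so
\begin{equation}\label{eq:expansion}
f_Q(\phi^P_tz)=c_Q\|a_{-t}g^{-1}v_Q\|^{-1/\delta}
=c_Q\,e^t\Bigl(\sum_{\lambda\leq\delta}e^{2(\delta-\lambda)t}\|w_\lambda\|^2\Bigr)^{-1/(2\delta)}.
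\end{equation}
If $Q=P$, only $w_\delta$ is non-zero and the sum is constant. If $Q\neq P$, then $v_Q$ is not proportional to $v_P$, so $w_\lambda\neq0$ for some $\lambda<\delta$. The sum then increases strictly to $+\infty$.
\end{proof}

\begin{rem}
These are exactly the $\Gamma$-invariant families of exhaustion functions of \cite{Y}. Let $\lsp{0}P$ be the subgroup of $P$ on which every $\Q$-character takes the values $\pm1$. The flow $\phi^P$ permutes the $\lsp{0}P$-orbits in $D$ simply transitively. In \cite{Y} one picks such an orbit $O_P$ for each $P$, equivariantly under $\Gamma$, and sets $f_P=e^t$ on $\phi_t^P(O_P)$. Our $f_P$ is $\lsp{0}P$-invariant, because $P$ acts on $\R v_P$ by a $\Q$-character. By Lemma~\ref{lem:monotone} it has the required form, with $O_P=\{f_P=1\}$, and choosing $c$ is equivalent to choosing the orbits.
\end{rem}

\section{The spine}\label{sec:spine}
\begin{prop}\label{prop:h}
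For $P\in\Par$ and $z\in D$ there is a unique real number $h_P(z)$ such that $m_P(\phi^P_{-h_P(z)}z)=1$. The function $h_P$ is continuous on $D$, and
\begin{gather}
h_P(\phi^P_tz)=h_P(z)+t,\qquad h_{\lsp{\gamma}P}(\gamma z)=h_P(z)\quad(\gamma\in\Gamma),\label{eq:hinv}\\
D(P)=\{h_P\geq0\},\qquad D(P)\cap D_0=\{h_P=0\}.\label{eq:hsign}
\end{gather}
\end{prop}
\begin{proof}
Put $u(t)=m_P(\phi^P_tz)$. This function is continuous. It is strictly decreasing, since by Lemma~\ref{lem:monotone} it is a maximum of strictly decreasing functions and the maximum is attained at every $t$.

We have $u(t)<1$ for large $t$. Indeed, by Lemma~\ref{lem:finite} all but finitely many of the ratios $f_Q/f_P$ with $Q\ne P$ are less than 1 at $z$, and these stay less than 1 for $t\geq0$. Each of the remaining ratios tends to 0.

We have $u(t)>1$ for sufficiently negative $t$. Indeed, $f$ is $\Gamma$-invariant, so \eqref{eq:cover} and Lemma~\ref{lem:monotone} show that on all of $D$
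\[
f\geq\min\{f_Q(y):Q\in\Par_1,\ y\in\Omega\}>0,
\]
whereas $f_P(\phi^P_tz)=e^tf_P(z)\to0$ as $t\to-\infty$.

So $u$ takes the value 1 exactly once, and $h_P(z)$ is defined. By monotonicity, for every $t\in\R$,
\[
\{h_P>t\}=\{m_P\circ\phi^P_{-t}<1\},\qquad \{h_P<t\}=\{m_P\circ\phi^P_{-t}>1\}.
\]
These sets are open, so $h_P$ is continuous. The case $t=0$ gives \eqref{eq:hsign}. The identities \eqref{eq:hinv} follow from uniqueness, together with \eqref{eq:flowinv} and \eqref{eq:finv}.
\end{proof}

\begin{thm}\label{thm:retraction}
The formula
\[
r_s(z)=\phi^P_{-s\,h_P(z)}(z)\qquad(z\in D(P),\ 0\leq s\leq1)
\]
defines a $\Gamma$-equivariant strong deformation retraction of $D$ onto $D_0$.
\end{thm}
\begin{proof}
By \eqref{eq:hsign}, the formula fixes every point of $D(P)\cap D_0$. Two different sets $D(P)$ meet only in $D_0$, so $r_s$ is well defined and is the identity on $D_0$. The map $r$ is continuous on each member $[0,1]\times D(P)$ of a locally finite closed cover, hence continuous. Clearly $r_0$ is the identity. For $z\in D(P)$ we have $h_P(r_1(z))=0$, so $r_1(z)\in D_0$. Equivariance follows from \eqref{eq:flowinv} and \eqref{eq:hinv}.
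\end{proof}

\begin{thm}\label{thm:spine}
The set $D_0$ is closed and has properties \textup{(1)--(5)} of the Main Result.
\end{thm}
\begin{proof}
By \eqref{eq:hsign}, $D_0$ is the locally finite union of the closed sets $W_P=\{h_P=0\}$. So it is closed.

\emph{Properties} (1), (3) \emph{and} (4). The decomposition and its equivariance were noted in Section~\ref{sec:definitions}. Let $U\subset D$ be open and relatively compact, and let $\F$ be the finite set of those $P$ for which $D(P)$ meets $U$. Then $D'(\I)$ can meet $U$ only if $\emptyset\neq\I\subset\F$. In that case it is defined in $U$ by the finitely many analytic conditions
\[
f_P=f_{P'}\quad(P,P'\in\I),\qquad f_P>f_Q\quad(P\in\I,\ Q\in\F\setminus\I).
\]
So the $D'(\I)$ form a locally finite family of semi-analytic sets, and only finite sets $\I$ occur.

\emph{Property} (5). Let $T=\max\{|h_P(y)|:P\in\Par_1,\ y\in\Omega\}$. By \eqref{eq:cover}, every $\Gamma$-orbit in $D_0$ contains a point $z=\phi^P_t(y)$ with $P\in\Par_1$, $y\in\Omega$ and $t\geq0$. By \eqref{eq:hsign}, $h_P\leq0$ on $D_0$. Hence
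\[
t=h_P(z)-h_P(y)\leq T.
\]
Thus $\Gamma\backslash D_0$ is the image of the compact set $D_0\cap\bigcup_{P\in\Par_1}\phi^P_{[0,T]}(\Omega)$.

\emph{Property} (2). The function $\log f_P$ has derivative 1 along the flow $\phi^P$, so $O_P=\{f_P=1\}$ is a non-empty smooth hypersurface. The maps
\[
z\mapsto\phi^P_{-h_P(z)}(z)\qquad\text{and}\qquad z\mapsto\phi^P_{-\log f_P(z)}(z)
\]
are mutually inverse homeomorphisms between $O_P$ and $W_P$. So $D_0$ is a countable union of closed sets of dimension $n-1$, and therefore has dimension $n-1$. The map $D_0\to\Gamma\backslash D_0$ is an open surjection of separable metric spaces with discrete fibers, so it preserves dimension. (For these two facts of dimension theory, see \cite[\S\S1.5, 1.12]{E}.) Finally, $\vcd(\Gamma)=n-1$ by \cite[\S11.4]{BS}, or by Remark~\ref{rem:vcd} below.
\end{proof}

The next theorem completes the proof of the Main Result.

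\begin{thm}\label{thm:family}
Proportional parameters give the same retraction, and non-proportional parameters give different sets $D_0$. The point $r_s(z)$ depends continuously on $(c,s,z)$.
\end{thm}
\begin{proof}
Scaling $c$ changes none of the functions $m_P$, so it changes neither $D_0$ nor $r$.

Suppose that $c$ and $\tilde c$ give the same set $D_0$. By \eqref{eq:hinv} and \eqref{eq:hsign}, $-h_P(z)$ is the largest $t$ with $\phi^P_t(z)\in D_0$. The flows do not depend on the parameter. So $c$ and $\tilde c$ give the same functions $h_P$, and hence the same non-empty sets $D(P)$. If $\tilde f$ is the function $f$ formed with $\tilde c$, then $\tilde f/f=\tilde c_P/c_P$ on $D(P)$. Thus $\tilde f/f$ is a continuous function with finitely many values on the connected space $D$. It is constant, and so $\tilde c$ is proportional to $c$.

The bound in the proof of Lemma~\ref{lem:finite} is uniform for $c$ in a compact subset of $\R_{>0}^k$. The proofs of continuity of $m_P$, $h_P$ and $r$ therefore apply unchanged with $(c,z)$ in place of $z$.
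\end{proof}

\begin{rem}\label{rem:vcd}
The value of $\vcd(\Gamma)$ can also be found without a compactification. The fundamental group of an aspherical $m$-manifold has cohomological dimension at most $m$, with equality exactly when the manifold is closed \cite[VIII.8.1]{Br}. Passing to a subgroup of finite index, assume that $\Gamma$ is torsion-free. Since $f$ is unbounded, $\Gamma\backslash D$ is not compact, so $\vcd(\Gamma)\leq n-1$.

For the reverse inequality, fix $P$ and a compact set $C$ with $D_0=\Gamma C$. Only finitely many $\Gamma$-conjugates $Q$ of $P$ have $W_Q\cap C\neq\emptyset$; write them as $\gamma_j^{-1}P\gamma_j$. If $\gamma C$ meets $W_P$, then $\gamma^{-1}P\gamma$ is one of them, so $\gamma\in(\Gamma\cap P)\gamma_j$ for some $j$. Hence $\Gamma\cap P$ acts cocompactly on $W_P$, and so on the equivariantly homeomorphic manifold $O_P$. This manifold is contractible, because $D\cong O_P\times\R$. Thus the subgroup $\Gamma\cap P$ already has cohomological dimension $n-1$.
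\end{rem}

\section{An example}\label{sec:example}
Let $\Gamma=\SL_2(\Z)$ act on the upper half-plane, and take $L=\mathfrak{sl}_2(\Z)$. Here $d=\delta=k=1$, and $\Par$ is identified with $\Q\cup\{\infty\}$. After scaling $c$,
\[
f_\infty(x+iy)=y,\qquad \phi^\infty_t(x+iy)=x+ie^ty,
\]
and for $p/q$ in lowest terms
\[
\frac{f_{p/q}}{f_\infty}(x+iy)=\frac1{(qx-p)^2+q^2y^2}.
\]
Lemma~\ref{lem:monotone} says that this expression decreases to 0 as $y$ increases. For $|x|\leq\frac12$ we find
\[
h_\infty(x+iy)=\log\frac{y}{\sqrt{1-x^2}}.
\]
So $r_1$ projects $D(\infty)$ vertically onto the integer translates of the arc $|z|=1$, $|x|\leq\frac12$. The spine is the trivalent tree formed by the $\Gamma$-translates of that arc.

\end{document}
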